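# On Sequential Equilibria of Zero-Sum Games in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate Nash equilibria of two-player zero-sum extensive-form games can be learned from a nearly linear number of sampled plays, but they may prescribe bad moves off the equilibrium path. The known guarantees for *sequential equilibria*, which correct this defect, either rest on general linear programming or deteriorate exponentially with the depth of the game. In this paper we give a Las Vegas algorithm that computes a fully mixed profile with conditional regret at most $\epsilon$ at *every* information set. On a tree with $N$ nodes and depth $D$, its expected running time is
$$\widetilde O\big(ND^8(D+\log(1/c_{\min}))/\epsilon^2\big),$$
where $c_{\min}$ is the smallest chance probability of a leaf. This is nearly linear in $N$ for games of polylogarithmic depth. First, we show that the nonnegativity of the sum of the players' regrets yields a drift toward a regularized equilibrium, measured by the Hellinger distance between distributions of play. Next, we design sampled updates whose variance is controlled by the same distance. The resulting method converges linearly, at a rate independent of how rarely information sets are reached.

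## 1 Introduction

Since the work of Selten [Sel75] and of Kreps and Wilson [KW82], it has been understood that Nash equilibrium asks too little of players who move in turns. It places no requirement on the parts of a game that are reached only after a mistake. Even in a zero-sum game, an equilibrium strategy may give back everything that the opponent's blunder has handed it. A *sequential equilibrium* rules this out by requiring optimal play at every information set, under beliefs consistent with the strategies.

Scalable algorithms exist for the weaker concept. *Counterfactual regret minimization (CFR)* [ZJBP07] and its sampled variants [LWZB09] are standard tools for large zero-sum games. With balanced exploration, a number of plays nearly linear in the size of the game, and polynomial in its depth, suffices for an approximate Nash equilibrium [BJMY22]. Refinements are computable in polynomial time by linear programming [MS06, MS10, FG17], but the lack of scalable algorithms has been repeatedly identified as the main obstacle to their use [FKS17, KFS17, BMT24]. This raises the question: *Can sequential rationality be obtained in nearly linear time?*

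The natural approach is to force every action to have probability at least $\delta$ and to run a first-order method on the perturbed game [FKS17, KFS17]. However, such methods bound the *ex ante* gain from deviating. An information set that follows $k$ mistakes may be reached with probability $\delta^k$, and a bad move there goes unnoticed until the gap is of that order. For $\delta\le\epsilon$, their $O(1/T)$ and $O(1/\sqrt T)$ rates therefore certify conditional regret $\epsilon$ only after $(1/\epsilon)^{\Omega(D)}$ iterations. On a complete binary tree, this is $N^{\Omega(\log(1/\epsilon))}$.

### 1.1 Overview of our Contributions

Our main result is an algorithm that computes an $\epsilon$-sequential equilibrium in time nearly linear in $N$ and *polynomial* in the depth (Theorem 4.3). To our knowledge, it is the first with this guarantee. It does not prune the tree or restrict the information structure, and it checks its own output. It also gives approximate forms of trembling-hand perfection and quasi-perfection (Corollary 4.4).

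Rather than avoiding exponentially small reach probabilities, we solve a regularized game to exponentially high accuracy. This is affordable because the error can be halved in nearly linear time, however small it already is. The argument has three parts.

First, the players' regrets with respect to the regularized equilibrium have a nonnegative sum. We convert this into a lower bound on the progress of independent local updates, in terms of the Hellinger distance between distributions over leaves (Theorem 3.2).

Second, each epoch starts by adding a tiny pseudo-count to every node (Proposition 4.1). The work needed to follow a strategy that drifts into rarely visited parts of the tree can then be charged to the current error.

Finally, we update one information set at a time, using two sampled plays. The variance of these updates is bounded by the same Hellinger distance, with no inverse reach probabilities. This gives a contraction in every epoch (Theorem 4.2).

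### 1.2 Further Related Work

Exact algorithms solve perturbed versions of the sequence-form linear program [vS96], whose dimension can be $\Theta(N)$. They cover sequential [MS06], quasi-perfect [MS10], perfect [FG17, FGS18], and extensive-form proper equilibria [Gan26]. Their outputs are exact, and therefore stronger than ours, but no nearly linear bound is known for them.

Among iterative methods, Bernasconi, Marchesi and Trovò [BMT24] converge to a perfect equilibrium by tracking regularized and perturbed games, and Ren et al. [Ren+25] adapt the perturbation using regrets at individual information sets. We are not aware of a bound on conditional regret for either method that is polynomial in the depth. Konicki, Chakraborty and Wellman [KCW26] state an $O(1/\sqrt T)$ bound for a CFR variant aimed at perfect Bayesian equilibrium, which demands less of beliefs. Their argument uses local regrets under the beliefs of successive iterates, whereas our guarantee is certified under the Bayesian beliefs of the output itself.

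We use several existing techniques. Controlling iterates through the sign of the sum of regrets is a technique of Anagnostides et al. [APFS22]. Regularizers weighted by the full reach probability appear in [Pér+21, LFO24]. Snapshots for variance reduction are due to Johnson and Zhang [JZ13], and were combined with sampling data structures for matrix games in [CJST20]. Value baselines for sampled CFR appear in [Sch+19], and our pseudo-counts are a local form of balanced exploration [BJMY22]. The cut-and-paste properties of the Hellinger distance come from communication complexity [BJKS04].

## 2 Preliminaries

**Conventions.** The notation $O(\cdot)$ hides absolute constants, and $\widetilde O(\cdot)$ also hides powers of $\log(N/\epsilon)$. Running time counts comparisons, arithmetic operations, evaluations of $\exp$ and $\log$, and uniform random draws on real numbers. We do not analyze rounding. Proofs omitted from the main body are in the Appendix.

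**Extensive-Form Games.** A game is an explicitly given tree with $N$ nodes, root $\varnothing$, and depth $D\ge1$. Each nonterminal node belongs to chance or to a player $i\in\{1,2\}$. At a leaf $z$, player $i$ receives $s_iu(z)$, where $u(z)\in[0,1]$, $s_1=1$, and $s_2=-1$. The decision nodes $\mathcal D_i$ of player $i$ are partitioned into information sets $\mathcal I_i$. We write $\mathcal D=\mathcal D_1\cup\mathcal D_2$ and $\mathcal I=\mathcal I_1\cup\mathcal I_2$. We assume *perfect recall*: all nodes of an information set share the same sequence of their owner's past information sets and actions.

For a behavioral profile $x$, the probability of reaching a node $h$ factors as
$$P_x(h)=c(h)R^1_x(h)R^2_x(h),$$
where the factors are the contributions of chance and of the two players. We assume that $c_{\min}:=\min_z c(z)>0$. For $h\in I\in\mathcal I_i$, let
$$R_x(I):=R^i_x(h),\qquad C_x(h):=c(h)R_x^{-i}(h),\qquad b_x(h):=C_x(h)/C_x(I).$$
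Here $C_x(I)$ and $P_x(I)$ denote sums over $h\in I$. Thus $b_x$ is the Bayesian belief, and it does not depend on the strategy of player $i$. Let $U_x(h)$ be the expectation of $u$ when play starts at $h$.

**Definition 2.1 (Approximate sequential equilibrium).** A fully mixed profile $x$ is an *$\epsilon$-sequential equilibrium* if, for every $I\in\mathcal I_i$ and every profile $y$ that differs from $x$ only in the strategy of player $i$,
$$s_i\sum_{h\in I}b_x(h)\big(U_y(h)-U_x(h)\big)\le\epsilon .$$

The maximum of the left-hand side is the *conditional regret* at $I$; compare the conditional $\epsilon$-equilibria of [MR20]. By continuity, every limit point of such profiles and their beliefs as $\epsilon\to0$ is a sequential equilibrium.

**Binary Games.** We may assume that every decision node $h$ has exactly two children, $h0$ and $h1$. This at most doubles $N$ and multiplies $D$ by at most $\lceil\log_2N\rceil$ (Appendix A). A profile is then a vector whose entry $x_I$ is the probability of action $1$ at $I$.

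Fix $\epsilon\in(0,1]$ and set
$$\tau:=\frac{\epsilon}{8D\log(32D/\epsilon)},\qquad \delta:=\frac\tau4,\qquad L:=2+D\log\frac1\delta,\qquad \Theta:=[\delta,1-\delta]^{\mathcal I}.$$
Then $\tau D\log(1/\delta)\le\epsilon/4$, $D\le L$, and $1/\tau\le 8L/\epsilon$. We write $\mathrm{clip}$ for the projection onto $[\delta,1-\delta]$.

**Distances.** For $x,y\in\Theta$, let $\mathrm{KL}(x\|y)$ be the relative entropy between their distributions over leaves, and let
$$H^2(x,y):=\sum_z\Big(\sqrt{P_x(z)}-\sqrt{P_y(z)}\Big)^2\le2 .$$
The function $H$ is a metric. Let $\mathrm{kl}(p,q)$ and $w(p,q)$ be the same two quantities for Bernoulli distributions. Let $S_{x,y}(z)$ be the sum of $w(x_I,y_I)$ over the information sets on the path to $z$.

**Lemma 2.2.** *For $x,y,\pi\in\Theta$:*

*(a) $H^2(x,y)\le \mathrm{KL}(x\|y)=\sum_IP_x(I)\,\mathrm{kl}(x_I,y_I)\le L\,H^2(x,y)$.*

*(b) $\sum_{h\in\mathcal D}\big(\sqrt{P_x(h)}-\sqrt{P_y(h)}\big)^2\le D\,H^2(x,y)$.*

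*(c) The two profiles obtained by taking one player's strategy from $x$ and the other's from $y$ are at distance exactly $H(x,y)$ from each other. Each is at squared distance at most $2H^2(x,y)$ from both $x$ and $y$.*

*(d) $\sum_{h\in\mathcal D}P_\pi(h)\,\mathbb E_x[S_{x,y}\mid h]\le 2DL\,H^2(x,y)+4D^2H^2(\pi,x)$.*

## 3 Regrets in the Regularized Game

In this section we define the profile that our algorithm approximates. Let $\phi(p):=\log(4p(1-p))$. Whenever player $i$ moves at $I$, the opponent pays that player $\tau\phi(x_I)$. The resulting value satisfies $V_x(z)=u(z)$ at leaves, is the usual average at chance nodes, and for $h\in I\in\mathcal I_i$ is
$$V_x(h):=x_IV_x(h1)+(1-x_I)V_x(h0)+s_i\tau\phi(x_I).$$
The *advantage* at $h$ and the *conditional gradient* at $I$ are
$$A_x(h):=s_i\big(V_x(h1)-V_x(h0)\big)+\tau\phi'(x_I),\qquad g_x(I):=\sum_{h\in I}b_x(h)A_x(h).$$
On $[\delta,1-\delta]$ we have $|\phi|\le\log(1/\delta)$ and $\tau|\phi'|\le4$. Hence, for $x\in\Theta$,
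$$|V_x(h)-U_x(h)|\le\epsilon/4,\qquad |V_x(h1)-V_x(h0)|\le2,\qquad |A_x(h)|\le6 .\tag{1}$$

**Proposition 3.1.** *There is $x^*\in\Theta$ with $g_{x^*}(I)=0$ for all $I\in\mathcal I$.*

We measure the error of a profile by $d(x):=H^2(x,x^*)$.

### 3.1 Nonnegative Sum of Regrets

For $h\in I\in\mathcal I_i$ and $x,y\in\Theta$, define
$$e_{y,x}(h):=(y_I-x_I)\big(V_x(h1)-V_x(h0)\big)+s_i\tau\big(\phi(y_I)-\phi(x_I)\big).$$
Unrolling the recursion for $V$ gives the usual performance-difference identity:
$$V_y(h)-V_x(h)=\mathbb E_y\Big[\sum_{h'}e_{y,x}(h')\ \Big|\ h\Big].\tag{2}$$
The sum ranges over the decision nodes of the play starting at $h$, including $h$ itself if it is one. The concavity of $\phi$ then puts a negative term in each player's regret, which leads to the following result.

**Theorem 3.2.** *For every $x\in\Theta$,*
$$\sum_{I\in\mathcal I}R_{x^*}(I)\,C_x(I)\,g_x(I)\,(x^*_I-x_I)\ \ge\ \tau\,d(x).$$

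The weights $R_{x^*}(I)$ are unknown, but they do not depend on $x$. They can therefore be used in a potential function without appearing in the algorithm. The theorem also shows that $x^*$ is unique.

### 3.2 A Certificate of Sequential Rationality

**Proposition 3.3.** *If $x\in\Theta$ and $|g_x(I)|\le\tau$ for all $I$, then $x$ is an $\epsilon$-sequential equilibrium.*

This condition can be tested in $O(N)$ time. We will see that it holds once $d(x)$ is small compared with $c_{\min}\delta^D$. It thus suffices to halve the error $O(L+\log(1/c_{\min}))$ times.

## 4 Linear Convergence with Sampled Updates

In this section we present the algorithm. It alternates between smoothing the current profile and running an epoch of sampled updates.

### 4.1 Smoothing

Let $n(I,a)$ be the total number of nodes in the subtrees rooted at $ha$, over all $h\in I$. For $y\in\Theta$ and $\kappa>0$, define $\bar x=\mathrm{Smooth}(y,\kappa)$ by
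$$\bar x_I:=\mathrm{clip}\left(\frac{P_y(I)\,y_I+\kappa\,n(I,1)}{P_y(I)+\kappa\,n(I,0)+\kappa\,n(I,1)}\right).$$
This barely changes frequently reached information sets. At rarely reached ones, it plays in proportion to the sizes of the subtrees.

**Proposition 4.1.** *Let $\bar x=\mathrm{Smooth}(y,\kappa)$. Then $\mathrm{KL}(y\|\bar x)\le2\kappa N$, and for every $x\in\Theta$,*
$$\sum_{i=1}^2\sum_h\frac{R^i_x(h)}{R^i_{\bar x}(h)}\le2N+\frac{\mathrm{KL}(y\|x)}{\kappa},$$
*where $h$ ranges over all nodes.*

Individual ratios on the left can be exponentially large in $D$. Their sum is nevertheless $O(N)$ whenever $\mathrm{KL}(y\|x)=O(\kappa N)$.

### 4.2 One Epoch

Let $c_0>0$ be a sufficiently small absolute constant, and set
$$\eta:=\frac{c_0\tau}{D^2L},\qquad \nu:=\frac{c_0\eta\tau}{L}.$$
Given a *snapshot* $\bar x\in\Theta$ and a current profile $x$, write
$$r(h):=\frac{C_x(h)}{C_{\bar x}(h)},\qquad Z(x):=\sum_{h\in\mathcal D}\big(1+r(h)\big).$$

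> **$\mathrm{Epoch}(\bar x)$.** Compute $V_{\bar x},A_{\bar x},b_{\bar x},g_{\bar x}$, set $x\leftarrow\bar x$, and repeat:
>
> 1. With probability $\nu/(\nu+Z(x))$, return $x$. Otherwise draw $h\in\mathcal D$ with probability $(1+r(h))/Z(x)$. Let $h\in I\in\mathcal I_i$.
> 2. For each $a\in\{0,1\}$, sample a play from $ha$ according to $x$. Let $Y_a$ be the sum of $e_{x,\bar x}$ over its decision nodes.
> 3. Set
> $$\widehat A_h:=A_{\bar x}(h)+s_i(Y_1-Y_0)+\tau\big(\phi'(x_I)-\phi'(\bar x_I)\big),$$
> $$\zeta_h:=r(h)\widehat A_h-A_{\bar x}(h),\qquad \gamma_h:=\eta\,b_{\bar x}(h)\,\frac{\zeta_h+g_{\bar x}(I)}{1+r(h)}.$$
> 4. Update $x_I\leftarrow\mathrm{clip}\Big(\dfrac{x_Ie^{\gamma_h}}{x_Ie^{\gamma_h}+1-x_I}\Big)$.

By (2), $\widehat A_h$ is an unbiased estimate of $A_x(h)$. A node that has become much more likely than it was under the snapshot receives more updates, rather than larger ones. Proposition 4.1 will pay for these additional updates.

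**Theorem 4.2.** *For any $\bar x\in\Theta$, the output $x^+$ of $\mathrm{Epoch}(\bar x)$ satisfies*
$$\mathbb E\,d(x^+)\le d(\bar x)/8 .$$
*The expected number of updates is $\mathbb E[Z(x^+)]/\nu$. After $O(N)$ preprocessing, each update takes $O(D\log N)$ time.*

### 4.3 Implications

Starting from the uniform profile $x^{(0)}$, the full algorithm computes
$$x^{(j+1)}:=\mathrm{Epoch}\big(\mathrm{Smooth}(x^{(j)},2^{-j}/N)\big),\qquad 0\le j<K:=\left\lceil\log_2\frac{D^2L}{c_0\tau^2c_{\min}\delta^D}\right\rceil.$$
It outputs $x^{(K)}$ if that profile passes the test of Proposition 3.3, and starts over otherwise.

**Theorem 4.3 (Abridged; Full Version in Theorem C.2).** *In any two-player zero-sum game with perfect recall, an $\epsilon$-sequential equilibrium can be computed by a Las Vegas algorithm in expected time*
$$\widetilde O\left(\frac{ND^8\big(D+\log(1/c_{\min})\big)}{\epsilon^2}\right).$$

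In particular, if the depth is polylogarithmic and each chance move has probability at least $1/\mathrm{poly}(N)$, the time is $\widetilde O(N/\epsilon^2)$. The dependence on $N$ is then optimal up to logarithmic factors, since the output can have size $\Omega(N)$.

The theorem also gives conditional forms of the almost-perfect and almost-quasi-perfect equilibria studied by Etessami [Ete21].

**Corollary 4.4.** *For $\alpha,\beta\in(0,1]$, the output for $\epsilon=\alpha\beta$ is a fully mixed profile $x$ with the following property. At every information set, an action whose conditional payoff is more than $\alpha$ below the best has probability at most $\beta$. This holds both when the player continues according to $x$ and when the player continues optimally.*

**Remark 4.5.** We have not optimized the exponent of $D$, and the bound is not nearly linear for trees of depth $N^{\Omega(1)}$. Limits of our outputs are sequential equilibria; we do not claim that they are exactly trembling-hand perfect.

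## References

[APFS22] I. Anagnostides, I. Panageas, G. Farina, T. Sandholm. On last-iterate convergence beyond zero-sum games. *ICML*, 2022.

[BJKS04] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *JCSS*, 2004.

[BJMY22] Y. Bai, C. Jin, S. Mei, T. Yu. Near-optimal learning of extensive-form games with imperfect information. *ICML*, 2022.

[BM98] L. Birgé, P. Massart. Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli*, 1998.

[BMT24] M. Bernasconi, A. Marchesi, F. Trovò. Learning extensive-form perfect equilibria in two-player zero-sum sequential games. *AISTATS*, 2024.

[CJST20] Y. Carmon, Y. Jin, A. Sidford, K. Tian. Coordinate methods for matrix games. *FOCS*, 2020.

[Ete21] K. Etessami. The complexity of computing a (quasi-)perfect equilibrium for an $n$-player extensive form game. *Games and Economic Behavior*, 2021.

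[FG17] G. Farina, N. Gatti. Extensive-form perfect equilibrium computation in two-player games. *AAAI*, 2017.

[FGS18] G. Farina, N. Gatti, T. Sandholm. Practical exact algorithm for trembling-hand equilibrium refinements in games. *NeurIPS*, 2018.

[FKS17] G. Farina, C. Kroer, T. Sandholm. Regret minimization in behaviorally-constrained zero-sum games. *ICML*, 2017.

[Gan26] S. Ganzfried. Polynomial-time computation of extensive-form proper equilibria in two-player zero-sum games. arXiv:2611.07089, 2026.

[JZ13] R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. *NIPS*, 2013.

[KCW26] C. Konicki, M. Chakraborty, M. P. Wellman. Computing perfect Bayesian equilibria, with application to empirical game-theoretic analysis. arXiv:2602.15233, 2026.

[KFS17] C. Kroer, G. Farina, T. Sandholm. Smoothing method for approximate extensive-form perfect equilibrium. *IJCAI*, 2017.

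[KW82] D. M. Kreps, R. Wilson. Sequential equilibria. *Econometrica*, 1982.

[LFO24] M. Liu, G. Farina, A. Ozdaglar. A policy-gradient approach to solving imperfect-information games with best-iterate convergence. arXiv:2408.00751, 2024.

[LWZB09] M. Lanctot, K. Waugh, M. Zinkevich, M. Bowling. Monte Carlo sampling for regret minimization in extensive games. *NIPS*, 2009.

[MR20] R. B. Myerson, P. J. Reny. Perfect conditional $\varepsilon$-equilibria of multi-stage games with infinite sets of signals and actions. *Econometrica*, 2020.

[MS06] P. B. Miltersen, T. B. Sørensen. Computing sequential equilibria for two-player games. *SODA*, 2006.

[MS10] P. B. Miltersen, T. B. Sørensen. Computing a quasi-perfect equilibrium of a two-player game. *Economic Theory*, 2010.

[Pér+21] J. Pérolat et al. From Poincaré recurrence to convergence in imperfect information games: finding equilibrium via regularization. *ICML*, 2021.

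[Ren+25] H. Ren, X. Sun, T. Ma, J. Zhang, X. Wang. Last-iterate convergence in adaptive regret minimization for approximate extensive-form perfect equilibrium. arXiv:2508.07699, 2025.

[Sch+19] M. Schmid et al. Variance reduction in Monte Carlo counterfactual regret minimization (VR-MCCFR) for extensive form games using baselines. *AAAI*, 2019.

[Sel75] R. Selten. Reexamination of the perfectness concept for equilibrium points in extensive games. *International Journal of Game Theory*, 1975.

[vS96] B. von Stengel. Efficient computation of behavior strategies. *Games and Economic Behavior*, 1996.

[ZJBP07] M. Zinkevich, M. Johanson, M. Bowling, C. Piccione. Regret minimization in games with incomplete information. *NIPS*, 2007.

## A Proofs from Section 2

**Reduction to binary games.** First, give all nodes with a single action to chance. The conditional regret at a removed information set is at most the largest conditional regret at the same player's next remaining information sets. Indeed, by perfect recall those sets lie entirely below it, and a deviation does not change the probabilities of reaching them from it.

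Next, replace each choice among $m\ge2$ actions by a balanced binary tree with $m$ leaves. Corresponding vertices within an original information set form a new information set. This preserves perfect recall and $c_{\min}$, and adds $m-2$ nodes for a node with $m$ children.

A fully mixed profile of the new game induces a fully mixed profile of the original game, with the same beliefs and conditional payoffs. Every original deviation can be reproduced. Hence an $\epsilon$-sequential equilibrium of the new game yields one of the original game in $O(N)$ time.

*Proof of Lemma 2.2.* (a) The equality is the chain rule. The lower bound follows from $-\log t\ge2(1-\sqrt t)$. For the upper bound, which is standard [BM98], write
$$\mathrm{KL}(x\|y)=\sum_zP_y(z)\,f\Big(\sqrt{P_x(z)/P_y(z)}\Big),\qquad f(t):=2t^2\log t-t^2+1 .$$
We have $f(1)=f'(1)=0$, and $f''(t)=4+4\log t\le2L$ for $0<t\le\delta^{-D/2}$. Thus $f(t)\le L(t-1)^2$ on the relevant range.

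(b) By the reverse triangle inequality in $\ell_2$, the term for $h$ is at most the sum of the terms of $H^2(x,y)$ over the leaves below $h$. Each leaf has at most $D$ proper ancestors.

(c) These are the cut-and-paste and Pythagorean properties of [BJKS04]. Let $\pi=(x_1,y_2)$ and $\pi'=(y_1,x_2)$, where the subscripts denote players. Since $P_\pi P_{\pi'}=P_xP_y$ at every leaf, and $H^2(x,y)=2-2\sum_z\sqrt{P_xP_y}$, we have $H(\pi,\pi')=H(x,y)$. Moreover, by the AM–GM inequality,
$$H^2(x,\pi)+H^2(y,\pi')=4-2\sum_zc\,(R^1_x+R^1_y)\sqrt{R^2_xR^2_y}\le2H^2(x,y).$$
Exchanging the players gives the other two bounds.

(d) Use $P_\pi(h)\le2P_x(h)+2\big(\sqrt{P_\pi(h)}-\sqrt{P_x(h)}\big)^2$. The first term contributes at most
$$2D\,\mathbb E_xS_{x,y}=2D\sum_IP_x(I)\,w(x_I,y_I)\le2D\,\mathrm{KL}(x\|y)\le 2DL\,H^2(x,y).$$
Since $S_{x,y}\le2D$, part (b) bounds the contribution of the second by $4D^2H^2(\pi,x)$. ∎

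## B Proofs from Section 3

*Proof of Proposition 3.1.* By Brouwer's theorem, the map $x\mapsto(\mathrm{clip}(x_I+g_x(I)))_{I\in\mathcal I}$ has a fixed point $x^*\in\Theta$. We have $\tau\phi'(\delta)=4-\tau/(1-\delta)\ge3$. So (1) gives $g_x(I)>0$ whenever $x_I=\delta$. Similarly, $g_x(I)<0$ whenever $x_I=1-\delta$. The fixed point is therefore interior, which forces $g_{x^*}=0$. ∎

For the next two proofs, note that $-\phi''(t)=t^{-2}+(1-t)^{-2}\ge2/(t(1-t))$. Integrating twice gives
$$\phi(p)\le\phi(q)+\phi'(q)(p-q)-2\,\mathrm{kl}(p,q).$$
Consequently, for $h\in I\in\mathcal I_i$,
$$s_i\,e_{y,x}(h)\le(y_I-x_I)A_x(h)-2\tau\,\mathrm{kl}(y_I,x_I).\tag{3}$$

*Proof of Theorem 3.2.* Suppose that $y\in\Theta$ differs from $x$ only in the strategy of player $i$. Then $e_{y,x}$ vanishes at the opponent's nodes, and $P_y(h)=R_y(I)C_x(h)$ for $h\in I\in\mathcal I_i$. By (2), (3) and Lemma 2.2(a),
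$$s_i\big(V_y(\varnothing)-V_x(\varnothing)\big)\le\sum_{I\in\mathcal I_i}R_y(I)C_x(I)g_x(I)(y_I-x_I)-2\tau H^2(y,x).\tag{4}$$

Let $\pi^i:=(x_i^*,x_{-i})$. Applying (4) to deviations from $x^*$, where the gradients vanish, shows that
$$V_{\pi^1}(\varnothing)\ge V_{x^*}(\varnothing)\ge V_{\pi^2}(\varnothing).$$
The two players' regrets at $x$ with respect to $x^*$ thus have a nonnegative sum:
$$\sum_{i=1}^2s_i\big(V_{\pi^i}(\varnothing)-V_x(\varnothing)\big)=V_{\pi^1}(\varnothing)-V_{\pi^2}(\varnothing)\ge0 .$$
Now sum (4) over $y=\pi^1$ and $y=\pi^2$. The expression in the theorem is at least
$$2\tau\big(H^2(\pi^1,x)+H^2(\pi^2,x)\big)\ge\tau H^2(\pi^1,\pi^2)=\tau\,d(x),$$
by the triangle inequality and Lemma 2.2(c). ∎

*Proof of Proposition 3.3.* Fix $I\in\mathcal I_i$ and a deviation of player $i$. Clip its entries to obtain $y\in\Theta$. By coupling the two plays, this changes $U(h)$ by at most $D\delta$ at every node.

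By perfect recall, the nodes of player $i$ at or below $I$ form a union of information sets, denoted $J\succeq I$. Since $b_y=b_x$ on the information sets of player $i$, equations (2) and (3) give
$$s_i\sum_{h\in I}b_x(h)\big(V_y(h)-V_x(h)\big)\le\sum_{J\succeq I}\frac{P_y(J)}{P_y(I)}\,(y_J-x_J)\,g_x(J)\le D\tau .$$
The last step holds because a play visits at most $D$ information sets. By (1), the conditional regret at $I$ is at most $D\delta+D\tau+\epsilon/2\le\epsilon$. ∎

## C Proofs from Section 4

*Proof of Proposition 4.1.* Give each node the weight $m(h):=\kappa$, and add $P_y(h)$ if $h$ is a leaf. The total weight is $1+\kappa N$. For each player $i$, the function $x\mapsto\sum_hm(h)\log R^i_x(h)$ equals
$$\sum_{I\in\mathcal I_i}\Big[\big(P_y(I)y_I+\kappa n(I,1)\big)\log x_I+\big(P_y(I)(1-y_I)+\kappa n(I,0)\big)\log(1-x_I)\Big].$$
It is separable and concave, so $\bar x$ maximizes it over $\Theta$.

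Fix $x\in\Theta$. For $t\in[0,1]$, define
$$x^t_I:=\frac{(1-t)R_{\bar x}(I)\bar x_I+tR_x(I)x_I}{(1-t)R_{\bar x}(I)+tR_x(I)}.$$
Then $x^t\in\Theta$, and induction along paths gives $R^i_{x^t}=(1-t)R^i_{\bar x}+tR^i_x$. By optimality of $\bar x$, the derivative of the objective at $t=0$ is nonpositive. Writing $\rho_i:=R^i_x/R^i_{\bar x}$, this says that
$$\kappa\sum_h\rho_i(h)+\sum_zP_y(z)\rho_i(z)\le1+\kappa N .$$
Apply $\rho_i(z)\ge1+\log\rho_i(z)$ in the second sum, and add the inequalities for the two players. Since $\rho_1\rho_2=P_x/P_{\bar x}$, we obtain
$$\kappa\sum_{i=1}^2\sum_h\rho_i(h)+\mathrm{KL}(y\|\bar x)-\mathrm{KL}(y\|x)\le2\kappa N .$$
This proves the second claim. Taking $x=y$ proves the first. ∎

### C.1 The Variance of the Updates

Fix an arbitrary snapshot $\bar x\in\Theta$. For $h\in I$, set $Q(h):=R_{x^*}(I)C_{\bar x}(h)$, and let $Q(I):=\sum_{h\in I}Q(h)$. With $v(p):=p(1-p)$, define
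$$W(x):=\sum_I\sum_{h\in I}Q(h)\,v(x_I)\,\frac{\mathbb E\,\zeta_h^2}{1+r(h)},\qquad G(x):=\sum_IQ(I)\,v(x_I)\,g_{\bar x}(I)^2 .$$
Here $r(h)$ and $\zeta_h$ are formed from the profile $x$, as in Section 4.2.

**Lemma C.1.** *For all $x,\bar x\in\Theta$, we have $W(x)+G(x)=O\big(D^2L\,(d(x)+d(\bar x))\big)$.*

*Proof.* Let $\omega:=d(x)+d(\bar x)$, $\pi^i:=(x^*_i,x_{-i})$, and $\bar\pi^i:=(x_i^*,\bar x_{-i})$. For $h\in\mathcal D_i$,
$$Q(h)=P_{\bar\pi^i}(h),\qquad r(h)Q(h)=P_{\pi^i}(h).$$
By Lemma 2.2(c), each of $x,\bar x,x^*,\pi^i,\bar\pi^i$ is within squared distance $2\omega$ of $x^*$. Any two of them are therefore within squared distance $8\omega$.

*Bounding $W$.* Write $r=r(h)$ and $\zeta_h=(r-1)A_{\bar x}(h)+r\big(\widehat A_h-A_{\bar x}(h)\big)$. Since $(r-1)^2\le2(1+r)(\sqrt r-1)^2$, the bounds (1) give
$$\frac{\zeta_h^2}{1+r}\le144(\sqrt r-1)^2+2r\big(\widehat A_h-A_{\bar x}(h)\big)^2 .\tag{5}$$
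By Lemma 2.2(b), applied to $\pi^i$ and $\bar\pi^i$, the first term contributes $O(D\omega)$ to $W(x)$.

For the second term, recall that $|p-q|\le\sqrt{w(p,q)}$. At a node $h'\in J$ we thus have
$$|e_{x,\bar x}(h')|\le6|x_J-\bar x_J|\le6\sqrt{w(x_J,\bar x_J)} .$$
By Cauchy–Schwarz, $Y_a^2\le36D\,S_{x,\bar x}(z)$, where $z$ is the last node of the sampled play. Hence
$$v(x_I)\big(\mathbb EY_1^2+\mathbb EY_0^2\big)\le x_I\,\mathbb EY_1^2+(1-x_I)\,\mathbb EY_0^2\le36D\,\mathbb E_x[S_{x,\bar x}\mid h].$$
Next, for $p,q\in[\delta,1-\delta]$ we have $\tau/(pq)\le4/\max\{p,q\}$, so
$$p\,\tau^2\Big(\frac1p-\frac1q\Big)^2\le\frac{16(p-q)^2}{\max\{p,q\}}\le64(\sqrt p-\sqrt q)^2 .$$
Applying this also to $1-p$ and $1-q$ yields
$$v(p)\,\tau^2\big(\phi'(p)-\phi'(q)\big)^2\le128\,w(p,q).$$
Since $w(x_I,\bar x_I)\le\mathbb E_x[S_{x,\bar x}\mid h]$, these estimates combine to
$$v(x_I)\,\mathbb E\big(\widehat A_h-A_{\bar x}(h)\big)^2=O(D)\cdot\mathbb E_x[S_{x,\bar x}\mid h].$$
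By Lemma 2.2(d) and $D\le L$, the second term of (5) therefore contributes at most
$$O(D)\sum_{i=1}^2\sum_{h\in\mathcal D_i}P_{\pi^i}(h)\,\mathbb E_x[S_{x,\bar x}\mid h]=O(D^2L\omega).$$
This proves the bound on $W(x)$. In particular, $W(x^*)=O(D^2L\,d(\bar x))$.

*Bounding $G(x^*)$.* Let $r^*$ and $\zeta^*_h$ be formed from $x^*$. Since $g_{x^*}(I)=0$,
$$g_{\bar x}(I)=-\sum_{h\in I}b_{\bar x}(h)\,\mathbb E\zeta^*_h .$$
Suppose first that $C_{x^*}(I)\le4C_{\bar x}(I)$. Then $\sum_{h\in I}b_{\bar x}(h)(1+r^*(h))\le5$, and Cauchy–Schwarz gives
$$Q(I)\,g_{\bar x}(I)^2\le5\sum_{h\in I}Q(h)\frac{\mathbb E(\zeta_h^*)^2}{1+r^*(h)} .$$
These information sets contribute at most $5W(x^*)$ to $G(x^*)$.

For every other information set, $P_{x^*}(I)>4Q(I)$, so
$$Q(I)\le\Big(\sqrt{P_{x^*}(I)}-\sqrt{Q(I)}\Big)^2\le\sum_{h\in I}\Big(\sqrt{P_{x^*}(h)}-\sqrt{Q(h)}\Big)^2 .$$
Since $|g_{\bar x}(I)|\le6$, Lemma 2.2(b) bounds their contribution by $O(D\omega)$.

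*Bounding $G(x)$.* We have
$$\big|\sqrt{v(p)}-\sqrt{v(q)}\big|\le\big|\sqrt p-\sqrt q\big|+\big|\sqrt{1-p}-\sqrt{1-q}\big|\le\sqrt{2w(p,q)} .$$
Thus $v(x_I)\le2v(x_I^*)+4w(x^*_I,x_I)$, and
$$G(x)\le2G(x^*)+144\sum_{i=1}^2\sum_{h\in\mathcal D_i}P_{\bar\pi^i}(h)\,\mathbb E_{x^*}[S_{x^*,x}\mid h].$$
The last sum is $O(DL\omega)$ by Lemma 2.2(d). ∎

### C.2 Analysis of an Epoch

*Proof of Theorem 4.2.* We use the potential
$$\Phi(x):=\sum_IQ(I)\,\mathrm{kl}(x^*_I,x_I)\ge0 .$$
With $\bar\pi^i$ as above, parts (a) and (c) of Lemma 2.2 give
$$\Phi(\bar x)=\sum_{i=1}^2\mathrm{KL}(\bar\pi^i\|\bar x)\le4L\,d(\bar x).\tag{6}$$

*One update.* Each sampled play has at most $D-1$ decision nodes, so $|\widehat A_h|\le2+12(D-1)+4\le12D$. Hence $|\gamma_h|\le12D\eta\le1$.

For $|\gamma|\le1$ and $p'=pe^\gamma/(pe^\gamma+1-p)$,
$$\mathrm{kl}(q,p')-\mathrm{kl}(q,p)=-q\gamma+\log(1-p+pe^\gamma)\le\gamma(p-q)+\gamma^2v(p).\tag{7}$$
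The inequality follows by applying $e^t\le1+t+t^2$ to $t=\gamma(X-p)$, where $X$ is Bernoulli with mean $p$. When $q\in[\delta,1-\delta]$, clipping $p'$ cannot increase $\mathrm{kl}(q,p')$.

Let $x'$ be the result of an update from $x$, and define
$$\mathcal L(x):=\sum_{h\in\mathcal D}(1+r(h))\,\mathbb E[\Phi(x')-\Phi(x)\mid h\text{ is drawn}].$$
Since $\mathbb E\widehat A_h=A_x(h)$ and $b_{\bar x}(h)\le1$,
$$\sum_{h\in I}(1+r(h))\,\mathbb E\gamma_h=\eta\,\frac{C_x(I)}{C_{\bar x}(I)}\,g_x(I),$$
$$(1+r(h))\,\mathbb E\gamma_h^2\le2\eta^2\,b_{\bar x}(h)\left(\frac{\mathbb E\zeta_h^2}{1+r(h)}+g_{\bar x}(I)^2\right).$$
Combining these with (7), Theorem 3.2 and Lemma C.1, we obtain
$$\mathcal L(x)\le-\eta\tau\,d(x)+2\eta^2\big(W(x)+G(x)\big)\le-\eta\tau\big[(1-Mc_0)\,d(x)-Mc_0\,d(\bar x)\big].\tag{8}$$
Here $M$ is an absolute constant independent of $c_0$.

*The stopping rule.* Let $T$ be the number of updates and $X_t$ the profile after $t$ updates. The function $Z$ is bounded on $\Theta$, so $\mathbb ET<\infty$. By step 1, every bounded measurable function $\psi$ satisfies
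$$\frac{\mathbb E\,\psi(x^+)}{\nu}=\sum_{t\ge0}\mathbb E\left[\mathbf 1\{T\ge t\}\frac{\psi(X_t)}{\nu+Z(X_t)}\right].$$
For $\psi=Z$, the right-hand side is $\sum_t\Pr[T>t]=\mathbb ET$, as claimed. For $\psi=\mathcal L$, it is the sum of the expected increments of $\Phi$, which equals $\mathbb E\Phi(x^+)-\Phi(\bar x)$.

Using $\Phi\ge0$, (6), (8) and $\eta\tau/\nu=L/c_0$, we conclude that
$$(1-Mc_0)\,\mathbb E\,d(x^+)\le(M+4)\,c_0\,d(\bar x).$$
For sufficiently small $c_0$, this gives $\mathbb E\,d(x^+)\le d(\bar x)/8$.

*Implementation.* The snapshot quantities require a constant number of passes over the game. To sample nodes, build an auxiliary tree for each player $i$. Its vertices are the empty sequence, the information sets $J\in\mathcal I_i$, the pairs $(J,a)$, and the opponent's decision nodes.

Each information set and each opponent node is attached to the last pair $(J,a)$ of player $i$ on its path, or to the empty sequence if there is none. Each pair $(J,a)$ is attached to $J$ by an edge whose multiplier is the probability of $a$ under $x$ divided by its probability under $\bar x$. All other multipliers are $1$. This tree has height $O(D)$, and the product of the multipliers from the root to an opponent node $h$ is $r(h)$.

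At each vertex, store the sum, over the opponent nodes below it, of the products of the multipliers leading to them. Keep the contributions of its children in a balanced tree of partial sums. These structures are built in $O(N)$ time, and the two root totals sum to $Z(x)-|\mathcal D|$.

A walk from a root samples $h$ proportionally to $r(h)$. Mixing this with a uniform decision node implements step 1. Changing $x_J$ affects only $J$ and its ancestors. Both operations take $O(D\log N)$ time. Finally, each play in step 2 takes $O(D\log N)$ time, using binary search at chance nodes and the stored values $V_{\bar x}$. ∎

### C.3 The Running Time

**Theorem C.2 (Full Version of Theorem 4.3).** *In a binary game, the iterates of Section 4.3 satisfy $\mathbb E\,d(x^{(j)})\le2^{1-j}$ for all $j$. The algorithm outputs an $\epsilon$-sequential equilibrium with probability one, in expected time*
$$O\left(\frac{ND^3L^5\big(L+\log(1/c_{\min})\big)\log N}{\epsilon^2}\right).$$

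*Proof.* Correctness of any output follows from Proposition 3.3. We analyze one trial of $K$ epochs.

*Convergence.* We argue by induction, starting from $d(x^{(0)})\le2$. Let $\bar x=\mathrm{Smooth}(x^{(j)},2^{-j}/N)$. By the triangle inequality, Lemma 2.2(a) and Proposition 4.1,
$$d(\bar x)\le2d(x^{(j)})+2\,\mathrm{KL}(x^{(j)}\|\bar x)\le2d(x^{(j)})+4\cdot2^{-j}.$$
Thus $\mathbb E\,d(\bar x)\le8\cdot2^{-j}$, and Theorem 4.2 gives $\mathbb E\,d(x^{(j+1)})\le2^{-j}$.

*Cost of an epoch.* For $h\in\mathcal D_i$, we have $r(h)=R^{-i}_x(h)/R^{-i}_{\bar x}(h)$. Proposition 4.1 and Lemma 2.2(a) therefore give
$$Z(x^{(j+1)})\le3N+2^jN\,\mathrm{KL}(x^{(j)}\|x^{(j+1)})\le3N+2^{j+1}NL\big(d(x^{(j)})+d(x^{(j+1)})\big).$$
The expectation of the right-hand side is at most $3N+6NL$. By Theorem 4.2, the expected number of updates in the epoch is
$$O(NL/\nu)=O(ND^2L^3/\tau^2)=O(ND^2L^5/\epsilon^2).$$
Each update costs $O(D\log N)$, smoothing costs $O(N)$, and $K=O(L+\log(1/c_{\min}))$. One trial thus has the stated expected cost.

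*Probability of success.* For any $x\in\Theta$, apply Lemma C.1 with $\bar x=x$. Since $Q(I)\ge c_{\min}\delta^{D-1}$ and $v(x_I)\ge\delta/2$, the bound on $G(x)$ gives
$$\max_Ig_x(I)^2=O\left(\frac{D^2L}{c_{\min}\delta^D}\,d(x)\right).$$
By the choice of $K$, it follows that $\mathbb E\max_Ig_{x^{(K)}}(I)^2=O(c_0\tau^2)$. This is at most $\tau^2/2$ for sufficiently small $c_0$. By Markov's inequality, the test succeeds with probability at least $1/2$. The trials are independent, so the expected total cost is at most twice that of one trial. ∎

Theorem 4.3 follows from the reduction in Appendix A and the bound $L=O(D\log(32D/\epsilon))$.

*Proof of Corollary 4.4.* Fix an information set. Let $p(a)$ be the probability of action $a$ under $x$, and let $q(a)$ be its conditional payoff under either convention. The conditional payoff of $x$ is at most $\sum_ap(a)q(a)$, and some deviation attains $\max_aq(a)$. Definition 2.1 therefore gives
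$$\sum_ap(a)\Big(\max_{a'}q(a')-q(a)\Big)\le\alpha\beta .$$
Every summand is nonnegative, and the claim follows. ∎
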